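\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\widetilde M}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbf S}
\newcommand{\bR}{\mathbf R}

\begin{document}

\begin{frontmatter}

\title{A linear equation that recovers a Riemannian metric from diffraction travel times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the geometric form of Dix's problem one observes, in an open subset of a complete Riemannian manifold, the wave fronts issuing from unknown point scatterers. De Hoop, Holman, Iversen, Lassas and Ursin proved that these fronts determine the curvature operator along each geodesic leaving the subset, and the metric in Fermi coordinates around it, even beyond caustics. We give a short proof of their theorem. If $\bS(t)$ is the observed shape operator of the front of radius $t$, then $N=(\bS+iI)^{-1}$ extends smoothly across all conjugate points. One linear equation, $2Y'N'+YN''=0$ with $Y(0)=I$, then yields an everywhere invertible matrix $Y$ of complex Jacobi fields, and the curvature operator is $-Y''Y^{-1}$. This replaces the asymptotic expansion and the nonlinear system of the earlier proofs.
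\end{abstract}

\end{frontmatter}

\section{Introduction: The problem and earlier work}
\label{sec:1}

Let a Riemannian metric $g$ describe the travel time of waves in a body. A point scatterer at $y$ produces at time $t$ a wave front which is the image under $\exp_y$ of the sphere of radius $t$. An observer in a small region records pieces of such fronts and their radii, but not their centers, and wants to find $g$. Dix \cite{Dix} solved this problem for wave speeds that depend only on depth. For laterally varying media, formulas of Dix type relating the curvature of the fronts to the geometrical spreading of rays were developed by Cameron, Fomel and Sethian \cite{CFS} and by Iversen and Tygel \cite{IT}.

General metrics, with conjugate points allowed, were treated by de Hoop, Holman, Iversen, Lassas and Ursin \cite{HHILU}. Their proof expands the inverse shape operator of a small sphere to third order in the radius. This closes a nonlinear, nonlocal system for four matrix functions of two variables, which is solved by contraction on a short interval and then restarted repeatedly. De Hoop, Ilmavirta and Lassas \cite{HIL} simplified the argument and extended it to Finsler manifolds. They keep the third order expansion, but set up the closed system for a family of Jacobi fields, so that no restarting is needed.

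We prove the main theorem of \cite{HHILU} with neither the expansion nor the closed system. The measured shape operator is a quotient of two matrix solutions of the Jacobi equation, and reduction of order gives a linear equation for the denominator in terms of the quotient. The denominator degenerates at conjugate points. Adding $iI$ to the data replaces it by a complex one which never degenerates.

The ingredients are classical. Recovering a second order equation from a quotient of solutions is the theory of the Schwarzian derivative, whose matrix form underlies the study of curves in Grassmannians \cite{Ovs,AG,AD}. In particular, equation (\ref{eq:linear}) below is the normalization of frames of \'Alvarez Paiva and Dur\'an \cite[Prop.~4.2]{AD}, written in a complex affine chart. The invertibility of a complex Jacobi matrix is the basic fact behind Gaussian beams \cite{Ral}. Passing from Jacobi fields to the metric is \'E.~Cartan's argument in normal coordinates. Our contribution is the observation that the data of Dix's problem give this complex chart directly, along the entire geodesic, so that these ingredients suffice. The proofs below use only textbook Riemannian geometry.

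\section{Introduction: Definitions and statement of results}
\label{sec:2}

\subsection{Notation}

Throughout, $(\M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $n\ge2$ without boundary, possibly compact, and $U\subset\M$ is open and non-empty. We write $\Omega_x\M$ for the unit sphere in $T_x\M$ and $\gamma_{x,\eta}(t)=\exp_x(t\eta)$. Along a geodesic $\gamma$, we call $r\ne t$ \emph{conjugate} if a non-zero Jacobi field vanishes at both $r$ and $t$. The values conjugate to a given one form a closed discrete subset of $\R$ \cite[\S15]{Mil}.

Let $F_1,\dots,F_n$ be a parallel frame along $\gamma=\gamma_{x,\eta}$, $\eta\in\Omega_x\M$, with $F_n=\dot\gamma$. It need not be orthonormal. Its Gram matrix $\hat g_{jk}=g(F_j,F_k)$ is constant. The \emph{curvature coefficients} $\mathbf r^k_j$ and the \emph{Fermi map} $\Psi_{x,\eta}:\R^{n-1}\times\R\to\M$ are defined by
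\[
R(F_j,\dot\gamma)\dot\gamma=\sum_{k=1}^n\mathbf r^k_jF_k,
\qquad
\Psi_{x,\eta}(s,r)=\exp_{\gamma(r)}\Big(\sum_{k=1}^{n-1}s^kF_k(r)\Big).
\]
The differential of $\Psi_{x,\eta}$ at $(0,r)$ maps the standard basis to $F_1(r),\dots,F_n(r)$. Hence $\Psi_{x,\eta}$ is invertible near $(0,r)$, and its local inverses are the \emph{Fermi coordinates}.

\subsection{The data and the results}

We use the data introduced in \cite{HHILU}.

\begin{definition}
An \emph{oriented spherical surface} is a triple $(t,\Sigma,\nu)$, where $t>0$ and $\Sigma$ is a non-empty connected smooth hypersurface with unit normal field $\nu$, such that for some $y\in\M$ and some open $\Omega\subset\Omega_y\M$,
\[
\Sigma=\{\gamma_{y,\zeta}(t);\ \zeta\in\Omega\},\qquad
\nu(\gamma_{y,\zeta}(t))=\dot\gamma_{y,\zeta}(t)\quad\text{for }\zeta\in\Omega .
\]
The triples with $\Sigma\subset U$ form the set $\cS^{or}_U$, and the corresponding pairs $(t,\Sigma)$ form $\cS_U$. For $\V\subset T\M$, the set $\cS^{or}_{U,\V}$ consists of the triples in $\cS^{or}_U$ with $(z,-\nu(z))\in\V$ for every $z\in\Sigma$.
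\end{definition}

Suppose that $r<t$ are not conjugate along $\gamma=\gamma_{x,\eta}$. By the inverse function theorem and the Gauss lemma, there are arbitrarily small spherical surfaces $(t-r,\Sigma,\nu)$ through $\gamma(r)$ with $\nu=-\dot\gamma(r)$ at that point. Their shape operator there is
\[
S_{x,\eta,r,t}X=\nabla_X\nu,\qquad X\perp\dot\gamma(r),
\]
and we extend it by $S_{x,\eta,r,t}\dot\gamma(r)=0$. Its matrix in the frame $F_k(r)$ is denoted by $\mathbf s^k_j(r,t)$. The following is the main theorem of \cite{HHILU}.

\begin{theorem}\label{thm:main}
(i) Let $x\in U$ and $\eta\in\Omega_x\M$, and let $F_k$ be a frame along $\gamma_{x,\eta}$ as above. The matrix $\hat g_{jk}$ and the coefficients $\mathbf s^k_j(0,t)$, given for all $t>0$ not conjugate to $0$, determine $\mathbf r^k_j(r)$ for all $r\ge0$, and $\mathbf s^k_j(r,t)$ for all non-conjugate pairs $0\le r<t$.

(ii) Let $x_0\in U$ and $\eta_0\in\Omega_{x_0}\M$, and let $\V$ be a neighborhood of $(x_0,\eta_0)$ in $T\M$. For every $r>0$ there is $\rho>0$ such that $\Psi_{x_0,\eta_0}$ maps $B_{\R^{n-1}}(0,\rho)\times(r-\rho,r+\rho)$ diffeomorphically onto an open set, and the metric $g$ in these Fermi coordinates is determined by $(U,g|_U)$ and $\cS^{or}_{U,\V}$.
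\end{theorem}

\noindent\textbf{Example 1.} On the unit sphere, the matrix of $S_{x,\eta,0,t}$ on $\eta^\perp$ is $\bS(t)=(\cot t)I$, which blows up at each multiple of $\pi$. However, $N(t)=(\bS(t)+iI)^{-1}=e^{-it}(\sin t)I$ is smooth. The equation $2Y'N'+YN''=0$ reads $Y'=iY$. Thus $Y=e^{it}I$, and $-Y''Y^{-1}=I$ is the curvature operator.

\medskip

Theorem \ref{thm:main} is proved in Sections \ref{sec:3} and \ref{sec:fermi}. For completeness we also derive the global consequence drawn from it in \cite{HHILU}. The next two statements play no part in the proof of Theorem \ref{thm:main}. They concern two manifolds $(\M_j,g_j)$ with open subsets $U_j$, $j=1,2$, and a diffeomorphism $\Phi:U_1\to U_2$ such that
\begin{equation}\label{eq:same}
\cS_{U_2}=\{(t,\Phi(\Sigma));\ (t,\Sigma)\in\cS_{U_1}\}.
\end{equation}

\begin{proposition}\label{prop:unor}
If (\ref{eq:same}) holds, then $\Phi$ is an isometry. Moreover, after $U_1$ and $U_2$ are identified by $\Phi$, for every $x\in U_1$ and every unit vector $\eta$ at $x$, the operators $S_{x,\eta,0,t}$ of the two manifolds agree for a dense set of $t>0$.
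\end{proposition}

The proof is in Appendix A.

\begin{theorem}\label{thm:cover}
If (\ref{eq:same}) holds, then $\M_1$ and $\M_2$ have a common Riemannian covering space. In particular, their universal covering spaces are isometric.
\end{theorem}

\subsection{Jacobi fields and shape operators}
\label{sec:jacobi}

Let $(t-r,\Sigma,\nu)$ be any spherical surface through $\gamma(r)$ with $\nu=-\dot\gamma(r)$ there. Its center is $\gamma(t)$. A normal Jacobi field $J$ with $J(t)=0$ is the variation field of a family of unit speed geodesics that pass through $\gamma(t)$ at time $t$. At time $r$ these geodesics lie on $\Sigma$ and have velocity $-\nu$. Interchanging the two derivatives of the variation gives
\begin{equation}\label{eq:shape}
\nabla_{\dot\gamma}J(r)=-\nabla_{J(r)}\nu .
\end{equation}
In particular $J(r)=0$ forces $J=0$. So such a surface exists only if $r$ and $t$ are not conjugate, and by (\ref{eq:shape}) its shape operator at $\gamma(r)$ does not depend on the choice of $\Sigma$.

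Knowing $\hat g_{jk}$, we can pass by a known constant matrix to an orthonormal parallel frame whose last vector is $\dot\gamma$. The curvature operator $R(\,\cdot\,,\dot\gamma)\dot\gamma$ and the shape operators annihilate $\dot\gamma$ and take values in $\dot\gamma^\perp$. They are therefore described by real $(n-1)\times(n-1)$ matrices $\bR(r)$ and $\bS(r,t)$, and $\bR$ is symmetric. Normal Jacobi fields are the solutions of
\begin{equation}\label{eq:jacobi}
J''+\bR J=0 .
\end{equation}
For two real or complex matrix solutions $X,Z$ of (\ref{eq:jacobi}), the Wronskian
\[
W(X,Z)=X^TZ'-(X')^TZ
\]
is constant, because $\bR^T=\bR$. Let $A$ and $B$ be the matrix solutions with
\[
A(0)=B'(0)=I,\qquad A'(0)=B(0)=0 .
\]
A value $t>0$ is not conjugate to $0$ exactly when $B(t)$ is invertible. In that case the solution $J=A-B\,B(t)^{-1}A(t)$ vanishes at $t$ and has $J(0)=I$. Thus (\ref{eq:shape}) gives $\bS(0,t)=-J'(0)$, that is,
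\begin{equation}\label{eq:quotient}
\bS(0,t)=B(t)^{-1}A(t).
\end{equation}

\section{Recovery of the curvature along one geodesic}
\label{sec:3}

\subsection{A lemma on complex Jacobi fields}

\begin{lemma}\label{lem}
The matrix $Y=A+iB$ is invertible for every $t\in\R$. The smooth matrix function $N=Y^{-1}B$ has an everywhere invertible derivative, and
\begin{equation}\label{eq:linear}
Y'=-\tfrac12\,Y\,N''(N')^{-1},\qquad Y(0)=I .
\end{equation}
\end{lemma}

\begin{proof}
Evaluation at $0$ gives $W(\overline Y,Y)=2iI$, $W(Y,Y)=0$ and $W(Y,B)=I$. If $Y(t)v=0$, then evaluation at $t$ gives $2i|v|^2=\bar v^TW(\overline Y,Y)v=0$. Hence $Y$ is invertible. Since $B=YN$, we have
\begin{align*}
I&=W(Y,B)=W(Y,Y)N+Y^TYN'=Y^TYN',\\
0&=B''+\bR B=(Y''+\bR Y)N+2Y'N'+YN''=2Y'N'+YN''.
\end{align*}
The first line shows that $N'$ is invertible, and the second is then (\ref{eq:linear}). \qed
\end{proof}

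\subsection{Recovery}

We now prove part (i) of Theorem \ref{thm:main}.

\begin{proof}
By (\ref{eq:quotient}), $\bS(0,t)+iI=B(t)^{-1}Y(t)$. Therefore
\begin{equation}\label{eq:N}
N(t)=(\bS(0,t)+iI)^{-1}
\end{equation}
for all $t>0$ not conjugate to $0$. These $t$ are dense in $[0,\infty)$ and $N$ is smooth, so the data determine $N$ on $[0,\infty)$. Now (\ref{eq:linear}) is a linear initial value problem with known smooth coefficients, and it determines $Y$ on $[0,\infty)$. Since $Y$ is an invertible solution of (\ref{eq:jacobi}), we obtain
\[
\bR=-Y''Y^{-1}\qquad\text{on }[0,\infty).
\]
Finally, given $t>0$, solve (\ref{eq:jacobi}) on $[0,t]$ with $J(t)=0$ and $J'(t)=I$. A value $r\in[0,t)$ is not conjugate to $t$ exactly when $J(r)$ is invertible, and then $\bS(r,t)=-J'(r)J(r)^{-1}$ by (\ref{eq:shape}). Changing back to the frame $F_k$ gives $\mathbf r^k_j$ and $\mathbf s^k_j$. \qed
\end{proof}

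The proof also yields $B=\operatorname{Im}Y$, and it needs $\bS(0,t)$ only for a dense set of $t$.

\section{Recovery of the metric in Fermi coordinates and of the universal covering space}
\label{sec:4}

\subsection{Fermi coordinates}
\label{sec:fermi}

We prove part (ii) of Theorem \ref{thm:main}. As in \cite{HHILU}, we avoid conjugate points by sliding the base point along the geodesic.

\begin{proof}
Shrinking $\V$ only discards data, so we assume that $\V$ is open and contained in $TU$. Let $(x,\eta)\in\V$ be a unit vector. By Section \ref{sec:jacobi} and the definition of $S_{x,\eta,0,t}$, the set $\cS^{or}_{U,\V}$ contains a triple $(t,\Sigma,\nu)$ with $x\in\Sigma$ and $\nu(x)=-\eta$ exactly when $t$ is not conjugate to $0$ along $\gamma_{x,\eta}$. From this triple and $g|_U$ we compute $S_{x,\eta,0,t}$. Thus part (i) applies to every unit vector in $\V$.

Let $\gamma=\gamma_{x_0,\eta_0}$ and fix $r>0$. We know $\bR$ along $\gamma$, and hence the discrete set of positive values conjugate to $r$. Choose $a\in(0,r)$ outside this set and so small that $(\gamma,\dot\gamma)$ stays in $\V$ on $[0,a]$. The point $p=\gamma(a)$ and the vectors $F_k(a)$ are computed from $g|_U$.

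For each $\xi\in\Omega_p\M$ close to $\dot\gamma(a)$, part (i) gives the matrix $B$ of the geodesic $\gamma_{p,\xi}$. We regard its values as endomorphisms $B_\xi(t)$ of $\xi^\perp\subset T_p\M$. For $v=t\xi$ with $t>0$, define a linear map $L_v$ on $T_p\M$ by
\[
L_v\xi=\xi,\qquad L_vw=t^{-1}B_\xi(t)w\quad\text{for }w\perp\xi .
\]
Let $P_v$ be parallel transport along $\gamma_{p,\xi}$ from $0$ to $t$. The usual expression of $d\exp_p$ through Jacobi fields \cite[Ch.~10]{Lee} reads
\[
d\exp_p|_v=P_vL_v .
\]
Since $P_v$ is an isometry, the tensor $h=\exp_p^*g$ is given by the known quantity
\[
h_v(w_1,w_2)=g_p(L_vw_1,L_vw_2).
\]

Put $v(t)=(t-a)\dot\gamma(a)$, so that $\exp_pv(t)=\gamma(t)$. By the choice of $a$, the map $L_{v(r)}$ is invertible. Hence $h$ is a Riemannian metric on a neighborhood of $v(r)$ which $\exp_p$ maps isometrically onto a neighborhood of $\gamma(r)$. For $t$ near $r$, the differential $d\exp_p|_{v(t)}$ sends the known vector $L_{v(t)}^{-1}F_k(a)$ to $P_{v(t)}F_k(a)=F_k(t)$. Isometries preserve geodesics, so near $(0,r)$
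\[
\Psi_{x_0,\eta_0}=\exp_p\circ\,\Xi,\qquad
\Xi(s,t)=\exp^h_{v(t)}\Big(\sum_{k=1}^{n-1}s^kL_{v(t)}^{-1}F_k(a)\Big),
\]
where $\exp^h$ is the exponential map of $h$. Consequently $\Psi_{x_0,\eta_0}^*g=\Xi^*h$ near $(0,r)$, and the right hand side was built from the data. It remains to take $\rho$ so small that this identity holds on $B_{\R^{n-1}}(0,\rho)\times(r-\rho,r+\rho)$ and $\Psi_{x_0,\eta_0}$ is a diffeomorphism of that set onto its image. \qed
\end{proof}

Apart from $g|_U$, this construction uses only the operators $S_{x,\eta,0,t}$ for unit vectors $(x,\eta)\in\V$, each for a dense set of $t>0$.

\subsection{The universal covering space}

We now prove Theorem \ref{thm:cover}. In \cite{HHILU} it is deduced from O'Neill's proof \cite{ON} of Ambrose's theorem. We give a direct argument in the same spirit, by the standard continuation of germs. It uses three textbook facts about connected Riemannian manifolds \cite[Chs.~5, 6]{Lee}. Two local isometries with the same germ at one point coincide. A manifold is complete if the exponential map at one point is defined on the whole tangent space. A local isometry from a complete manifold to another manifold is a covering map.

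\begin{proof}
Consider the germs $[\phi]_q$ of isometries $\phi$ from open subsets of $\M_1$ to open subsets of $\M_2$. The sets $\{[\phi]_q;\ q\in\operatorname{dom}\phi\}$ form the basis of a topology, which is Hausdorff by the first fact. By Proposition \ref{prop:unor}, $\Phi$ is an isometry. Fix $x\in U_1$ and let $\mathcal N$ be the connected component of $o=[\Phi]_x$. The maps $\pi_1[\phi]_q=q$ and $\pi_2[\phi]_q=\phi(q)$ are local homeomorphisms. They make $\mathcal N$ a manifold, and both are local isometries for the metric $\pi_1^*g_1=\pi_2^*g_2$.

Let $\eta\in\Omega_x\M_1$, and let $\Psi_1,\Psi_2$ be the Fermi maps of $\eta$ and $d\Phi(\eta)$, for frames that correspond under $d\Phi$. Near $(0,0)$ we have $\Psi_2=\Phi\circ\Psi_1$. By Proposition \ref{prop:unor} and Section \ref{sec:fermi}, $\Psi_1^*g_1=\Psi_2^*g_2$ near $(0,r)$ for every $r>0$. Inverting $\Psi_1$ near $(0,r)$, we obtain a continuous curve
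\[
r\mapsto[\Psi_2\circ\Psi_1^{-1}]_{\gamma_{x,\eta}(r)},\qquad r\ge0,
\]
in $\mathcal N$. It starts at $o$ and lifts $\gamma_{x,\eta}$, so it is a geodesic. Since $\eta$ is arbitrary, $\exp_o$ is defined on all of $T_o\mathcal N$. Hence $\mathcal N$ is complete, and $\pi_1$ and $\pi_2$ are covering maps. \qed
\end{proof}

\section*{Appendix A: Proof of Proposition \ref{prop:unor}}

The metric is found from small spheres, following the idea of \cite{HHILU}. In either manifold, if $x\in U$ and $z\ne x$ is close enough to $x$, then
\[
d(x,z)=\min\{2t;\ (t,\Sigma)\in\cS_U,\ x,z\in\Sigma\}.
\]
Indeed, all points of $\Sigma$ lie within distance $t$ of its center, and the minimum is attained by the geodesic sphere of radius $d(x,z)/2$ about the midpoint of $x$ and $z$. Hence $\Phi$ preserves the distance from $x$ to nearby points. Being a diffeomorphism, it preserves the lengths of tangent vectors. We identify $U_1$ with $U_2$.

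Fix a unit vector $(x,\eta)$ and an orthonormal basis of $\eta^\perp$. In $\M_j$ let $Q_j(t)=B_j(t)^{-1}A_j(t)$, for all real $t$ at which $B_j(t)$ is invertible. Since $W(B_j,B_j)=0$ and $A_j=B_jQ_j$, we have $-I=W(B_j,A_j)=B_j^TB_jQ_j'$. Thus $Q_j'$ is negative definite. (This identity is the counterpart of the Dix type formulas of \cite{CFS,IT}.)

Suppose that $(t,\Sigma)\in\cS_{U_j}$ passes through $x$ orthogonally to $\eta$, and consider its shape operator at $x$ with respect to the normal $-\eta$. If $\nu(x)=-\eta$, it equals $Q_j(t)$ by (\ref{eq:quotient}). If $\nu(x)=\eta$, it equals $Q_j(-t)$: the reversed geodesic has fundamental solutions $A_j(-t)$ and $-B_j(-t)$, and reversing the normal changes the sign once more.

Remove from $(0,\infty)$ the closed discrete set where one of $B_1(t)$, $B_2(t)$, $B_2(-t)$ is singular. For each remaining $t$, some surface in $\cS_{U_1}=\cS_{U_2}$ has shape operator $Q_1(t)$, and so
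\[
Q_1(t)=Q_2(t)\qquad\text{or}\qquad Q_1(t)=Q_2(-t).
\]
The trace of $Q_1(t)-Q_2(-t)$ has negative derivative, so the second alternative occurs at most once in each of the remaining intervals. Therefore $Q_1(t)=Q_2(t)$ for a dense set of $t>0$, as claimed. \qed

\end{document}
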